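\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\phi}{\varphi}
\renewcommand{\H}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\dif}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Nul}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Lop}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\mf}{\mathfrak m}
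\newcommand{\pf}{\mathfrak p}
\newcommand{\bJ}{\bar J}

\begin{document}
\title{Completeness and closure of the Ward-Takahashi identity\\ for colored tensor models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full Ward-Takahashi identity of P\'erez-S\'anchez relates the correlation functions of a colored tensor model with additive kinetic term, whatever the interaction. We determine all relations of this kind, non-perturbatively, for every rank $D\geq3$ and cutoff $N\geq3$. For an arbitrary positive kinetic form, the Ward operators generate every linear differential equation with polynomial coefficients that holds for the partition functions of all melonic interactions. For non-resonant kinetic forms, which include the additive ones, finitely many correlation functions obey no interaction-independent equation, linear or not, beyond the Ward identities and the permutation symmetries of the kinetic term. We also put the identity in a closed form that has no singular term and allows degenerate spectra and arbitrary dispersion laws, and we show that additivity is necessary for the original form. As an application, the Schwinger-Dyson tower of the quartic melonic theory closes at finite $N$.
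\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Colored tensor models generalize random matrices to higher-dimensional random geometry. Their interactions are invariant under $\mathrm U(N)^D$, and in the field-theoretic versions the kinetic form $E$ breaks this invariance. The \textit{Ward-Takahashi identity} (WTI) records the breaking. It holds for every interaction.

For matrices, the WTI of Disertori, Gur\u au, Magnen and Rivasseau \cite{DGMR} allowed Grosse and Wulkenhaar \cite{GW} to decouple the planar Schwinger-Dyson equations (SDE). A tensor version is due to Ousmane Samary \cite{OS}, and P\'erez-S\'anchez \cite[Thm.~2]{PS} supplied its missing diagonal part. His hypothesis amounts to $E$ being \textit{additive}, $E_x=e^1_{x_1}+\dots+e^D_{x_D}$, and his \textit{full WTI} reads
\begin{equation}\label{eq:full}
\sum_p\frac{\delta^2Z}{\delta J_{pm}\,\delta\bJ_{pn}}
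=\delta_{mn}Y^{(c)}_m Z+\frac1{e^c_m-e^c_n}\sum_p\Big(\bJ_{pm}\frac{\delta}{\delta\bJ_{pn}}-J_{pn}\frac{\delta}{\delta J_{pm}}\Big)Z .
\end{equation}
Here $m,n$ are indices of color $c$, and $p$ collects the other $D-1$ indices. The singular term $Y^{(c)}_m$ is a series over boundary graphs whose order $2k$ consists of $(2k+2)$-point functions.

This is still the form in use. It underlies the SDE for connected \cite{PPW} and disconnected \cite{PS2} boundaries. Owing to the $Y$-term, those equations were decoupled only at large $N$ \cite{PPTW,Pas}. It has also been argued that higher-order variations yield independent Ward identities \cite{Anom}. We answer three questions about \eqref{eq:full}: whether other identities exist, whether the $Y$-term can be closed, and whether additivity is needed.

\medskip\noindent\textbf{The strategy.}
We first show that melonic couplings probe almost every $\mathrm U(N)^D$-orbit separately. An interaction-independent relation therefore holds orbit by orbit. By Laplace's method, its leading term vanishes where the kinetic energy is minimal on an orbit. Finally, we prove that the equations for these minima generate a prime ideal. Its generators are the leading terms of the WTI, so one can subtract Ward identities until nothing is left.

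Several ideas are borrowed. Differential operators that annihilate invariants were studied by Schwarz \cite{Sch} and by Levasseur and Stafford \cite{LS}. The argument with symbols and the primality criterion belong to that theory (see \cite[Sec.~2]{HS}). Generic tensors are classified through their partial traces in \cite{Kraus}. Differentiation in the eigenvalues of $E$ is used for matrix models in \cite{BHW}, and it is combined with Ward identities and Dunkl operators for Itzykson-Zuber correlators in \cite{DM}.

\medskip\noindent\textbf{The results.}
All statements concern convergent integrals at finite cutoff.
\begin{itemize}
\item \textit{Completeness.} For every positive $E$, the Ward operators generate all interaction-independent linear differential equations for $Z$ with polynomial coefficients (Theorem \ref{thm:operator}). For non-resonant $E$, which includes the whole class of \cite{PS}, we find all interaction-independent relations among correlation functions, including the non-linear ones (Theorem \ref{thm:complete}). This is the main result.
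\item \textit{Closure.} The diagonal part of \eqref{eq:full} equals $-\partial Z/\partial e^c_m$. In this form the identity extends to any dispersion law and to vanishing denominators. For additive $E$ it can be iterated to all orders (Theorem \ref{thm:closed}), and the $(2k+2)$-point functions then disappear from the quartic SDE at finite $N$ (Corollary \ref{cor:SDE}).
\item \textit{Sharpness.} For non-additive diagonal $E$, the left side of \eqref{eq:full} admits no such reduction (Theorem \ref{thm:sharp}). Completeness fails if melonic interactions are replaced by quartic melonic ones (Remark \ref{rem:hidden}).
\end{itemize}
Section \ref{sec:models} fixes the setting and Section \ref{sec:melonic} treats melonic invariants. Sections \ref{sec:complete} and \ref{sec:closed} contain the theorems. Two geometric ingredients are proven in the appendices.

\section{Colored tensor models}\label{sec:models}

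Throughout, $D\geq3$ and $N\geq3$. The field $\phi$ lies in $\H=(\C^N)^{\otimes D}$, on which $K=\mathrm U(N)^D$ acts. Once a color $c$ is fixed, we write an index $x\in\{1,\dots,N\}^D$ as $pm$, with $m=x_c$. Let $\Pol=\C[\phi,\bar\phi]$, and let $\Pol_d$ consist of the polynomials of degree at most $d$.

For $X\in\End\H$ put $q_X=\bar\phi X\phi$. Let $T^c_{mn}$ be the matrix unit acting on the $c$-th factor, and let $\g\subset\End\H$ be the span of all the $T^c_{mn}$. The partial trace $\rho_c$ of $\phi\phi^*$ over the colors other than $c$ has the entries
\[
(\rho_c)_{nm}=q^c_{mn}:=q_{T^c_{mn}}=\sum_p\bar\phi_{pm}\phi_{pn}.
\]

\begin{definition}
A \textit{kinetic form} is a positive definite Hermitian $E\in\End\H$, and we set $\kappa=q_E$. An \textit{interaction} is a real-valued, $K$-invariant $V\in\Pol$ that is bounded below. A connected $D$-colored graph is \textit{melonic} if it arises from the two-vertex graph by inserting $(D-1)$-dipoles. Let $\M\subset\Pol$ be the linear span of $1$ and the traces of these graphs. An interaction is \textit{melonic} if it lies in $\M$.
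\end{definition}

We use the unnormalized partition function
\[
Z[J,\bJ]=\int_\H\ee^{-\kappa-V+\bJ\phi+\bar\phi J}\,\dif\phi\,\dif\bar\phi ,
\]
and write $\langle g\rangle_V$ for the normalized expectation at $J=0$. Knowing $\langle\,\cdot\,\rangle_V$ on $\Pol_d$ is the same as knowing all correlation functions, connected or not, with at most $d$ points.

For $T\in\g$, let $\tau_T$ be the derivation with $\tau_T\phi=T\phi$ and $\tau_T\bar\phi=-\bar\phi T$. It is a complex combination of generators of the $K$-action. Hence it is divergence-free and annihilates $V$. Moreover $\tau_Tq_X=q_{[X,T]}$. Integration by parts gives the WTI,
\begin{equation}\label{eq:w}
\langle w_Tg\rangle_V=0,\qquad w_Tg:=\tau_Tg-q_{[E,T]}\,g\qquad(g\in\Pol).
\end{equation}
These are the Taylor coefficients of the equation $W_TZ=0$, where the \textit{Ward operator} is
\begin{equation}\label{eq:W}
W_T=\sum_{x,y}[E,T]_{xy}\frac{\delta^2}{\delta J_x\delta\bJ_y}-\Lop_T,\qquad
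\Lop_T=\sum_{x,y}T_{xy}\Big(\bJ_x\frac\delta{\delta\bJ_y}-J_y\frac\delta{\delta J_x}\Big).
\end{equation}
For $T=T^c_{mn}$ we write $\tau^c_{mn}$ and $\Lop^c_{mn}$.

\begin{definition}\label{def:NR}
A diagonal kinetic form is \textit{non-resonant} if, for each color $c$ and all $m,n$, the difference $E_{pm}-E_{pn}$ vanishes either for all $p$ or for no $p$. In the first case $m$ and $n$ lie in the same \textit{class}.

Let $\lf$ be the span of the $T^c_{mn}$ with $m,n$ in the same class, and $\mf$ the span of the others. Let $L\subset K$ be the connected group of unitaries that are block diagonal with respect to the classes. Let $\Pi_E$ be the finite group of $D$-tuples of permutation matrices that commute with $E$. It normalizes $L$, and we put $S=\Pi_EL$.
\end{definition}

\begin{example}\label{ex:monotone}
Let $E_x=F(e^1_{x_1},\dots,e^D_{x_D})$, with $F$ strictly increasing in each variable. Then $E$ is non-resonant. Elements of $\Pi_E$ preserve the sums $\sum_pE_{pm}$, which distinguish the classes, so $\Pi_E\subset L$. This covers every additive form, degenerate or not, as well as $(|x|^2+m_0^2)^\alpha$ for $\alpha>0$. A diagonal form with pairwise distinct entries is also non-resonant, and has trivial $\Pi_E$.
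\end{example}

\section{Melonic invariants}\label{sec:melonic}

We describe melonic graphs by matrices. Given a color $c$ and matrices $X_b$ for $b\neq c$, let $\rho_c[X]$ be the partial trace of $(\bigotimes_{b\neq c}X_b)\phi\phi^*$ over the colors $b\neq c$. Let $\A_1,\dots,\A_D$ be the smallest unital algebras of polynomial maps $\H\to M_N(\C)$ such that $\rho_c[X]\in\A_c$ whenever $X_b\in\A_b$ for all $b\neq c$. They are closed under adjoints.

Graphically, $\rho_c[X]$ is a dipole on an edge of color $c$, with further insertions $X_b$ on its inner edges. Since $\tr(X_c\,\rho_c[X])=\bar\phi(X_1\otimes\dots\otimes X_D)\phi$, we have for each $c$
\[
\M=\{\tr X:X\in\A_c\}=\operatorname{span}\{1,\ \bar\phi(X_1\otimes\dots\otimes X_D)\phi:X_b\in\A_b\}.
\]
Call $\phi$ \textit{generic} if evaluation at $\phi$ maps every $\A_c$ onto $M_N(\C)$.

\begin{lemma}\label{lem:separate}
The generic tensors form a dense, open, $K$-invariant set. There is a tuple $\mathbf f=(f_1,\dots,f_r)$ of real elements of $\M$ such that $\mathbf f^{-1}(\mathbf f(\phi))=K\phi$ for every generic $\phi$.
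\end{lemma}
\begin{proof}
Surjectivity for one color means that some polynomial determinant is non-zero. By symmetry, a single example for $c=1$ therefore proves the first claim. Slice $\phi$ along color $2$ into $N\times N^{D-2}$ matrices $R_j$. Take $R_1=\mathrm{diag}(1,\dots,N)$, padded with zeros, $R_2=(1,\dots,1)^{\mathsf t}v$, and $R_j=0$ for $j>2$. Here $v\neq0$ is a real row vector with $\sum_{i\leq N}iv_i=0$, scaled so that $R_1$ and $R_2$ have different Hilbert-Schmidt norms.

Then $\rho_2$ is diagonal with two distinct non-zero entries, so the first two coordinate projections are polynomials in $\rho_2$. Inserting them in $\rho_1[\,\cdot\,]$ gives $R_1R_1^*=\mathrm{diag}(i^2)$ and $R_2R_2^*$, a multiple of the all-ones matrix. These two generate $M_N(\C)$.

Now let $\phi$ be generic, and suppose that all of $\M$ agrees at $\phi$ and $\phi'$. Since $\tr X^*X\in\M$, the rule $X(\phi)\mapsto X(\phi')$, for $X\in\A_c$, is well defined. It is a unital $*$-endomorphism of $M_N(\C)$, hence conjugation by a unitary $k_c$. With $k=(k_c)$, comparing the values of $\bar\phi(X_1\otimes\dots\otimes X_D)\phi$ yields $\phi'\phi'^*=k\phi\phi^*k^*$. Thus $\phi'\in K\phi$. By Hilbert's basis theorem, finitely many of the equations $f(\phi)=f(\phi')$ imply all the others.
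\end{proof}

Products of traces belong to disconnected graphs, which are not melonic interactions. Razmyslov's identity for alternating polynomials \cite{Raz} compensates for this.

\begin{lemma}\label{lem:ideal}
There is a non-zero $h_0\in\M$ with $h_0\,\C[\mathbf f]\subset\M$.
\end{lemma}
\begin{proof}
Let $n=N^2$. For $A_i,B_i\in\A_1$ put
\[
h(A;B)=\sum_{\pi\in\mathfrak S_n}\operatorname{sgn}(\pi)\tr(A_{\pi(1)}B_1\cdots A_{\pi(n)}B_n)\in\M .
\]
In $A$ this is an alternating form of top degree on $M_N(\C)$. Left multiplication by $X$ on $M_N(\C)$ has trace $N\tr X$, so
\[
\sum_ih(A_1,\dots,XA_i,\dots,A_n;B)=N(\tr X)\,h(A;B).
\]
The span of the $h(A;B)$ is therefore stable under multiplication by $\M$. To see that it is non-zero, fix a generic point. Let the $A_i$ take there the values $T_{m_in_i}$, running through all matrix units, and let $B_i$ take the value $T_{n_im_{i+1}}$, cyclically. Only $\pi=\mathrm{id}$ contributes, and $h(A;B)=1$ at that point.
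\end{proof}

For an arbitrary kinetic form, define
\[
I_g(\phi)=\int_Kg(k\phi)\,\ee^{-\kappa(k\phi)}\dif k,\qquad \Nul_d=\{g\in\Pol_d:I_g\equiv0\}.
\]
Since $\langle g\rangle_V$ is proportional to $\int I_g\ee^{-V}$, every expectation vanishes on $\Nul_d$. For a subspace $\mathcal U\subset\Pol_d$, let $\mathbb A(\mathcal U)$ be the real affine space of linear functionals $\omega$ on $\Pol_d$ with $\omega(1)=1$, $\omega(\bar g)=\overline{\omega(g)}$ and $\omega(\mathcal U)=0$.

\begin{proposition}\label{prop:open}
The functionals $\langle\,\cdot\,\rangle_V|_{\Pol_d}$ of the melonic interactions form a set with non-empty interior in $\mathbb A(\Nul_d)$.
\end{proposition}
\begin{proof}
Let $V_0=\tr\rho_1^\ell\geq N^{1-\ell}\|\phi\|^{2\ell}$, where $2\ell>\deg f_i$ for all $i$. Suppose that a real $g\in\Pol_d$ has zero covariance, for $V_0$, with every element of $\M$. Put $g'=g-\langle g\rangle_{V_0}$, and let $\mu$ be the complex measure with density $h_0I_{g'}\ee^{-V_0}$.

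By Lemma \ref{lem:ideal}, all moments of $\mathbf f_*\mu$ vanish. By the choice of $\ell$, its Fourier transform is entire, so $\mathbf f_*\mu=0$. By Lemma \ref{lem:separate}, $\mu$ then vanishes on every compact invariant set of generic tensors. Its density is continuous and invariant, hence zero. As $h_0$ is a non-zero polynomial, $g'\in\Nul_d$.

Thus the functionals $\mathrm{Cov}_{V_0}(\,\cdot\,,h)$, with $h\in\M$ real, span the tangent space of $\mathbb A(\Nul_d)$. Choose $h_1,\dots,h_j$ that give a basis, and choose $\ell'$ with $2\ell'>\deg h_i$ for all $i$. By dominated convergence, they still give a basis for $V_1=V_0+s\tr\rho_1^{\ell'}$ if $s>0$ is small. For every real $\lambda$, the polynomial $V_1+\sum_i\lambda_ih_i$ is a melonic interaction. The map from $\lambda$ to its expectation functional has invertible differential at $0$, and the inverse function theorem concludes the proof.
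\end{proof}

\begin{lemma}\label{lem:laplace}
Let $g\in\Nul_d$, and let $g_d$ be its homogeneous part of degree $d$. Every orbit $K\phi$ carries a probability measure $\nu$ with $\int g_d\,\dif\nu=0$ that is supported on the minima of $\kappa|_{K\phi}$ and is invariant under the stabilizer of $E$ in $K$.
\end{lemma}
\begin{proof}
Let $\nu_t$ be the probability measure on $K\phi$ with density proportional to $\ee^{-t^2\kappa}$. The equation $I_g(t\phi)=0$ says that $\int t^{-d}g(t\psi)\,\dif\nu_t(\psi)=0$. Take a weak limit point as $t\to\infty$.
\end{proof}

\section{Completeness of the Ward-Takahashi identity}\label{sec:complete}

\subsection{Arbitrary kinetic forms}

\begin{theorem}\label{thm:operator}
Let $E$ be any kinetic form, and let $Q$ be a differential operator in $J,\bJ$ with polynomial coefficients. Then $QZ=0$ for every melonic interaction if and only if $Q=\sum_iQ_iW_{T_i}$ for finitely many $T_i\in\g$ and differential operators $Q_i$ with polynomial coefficients.
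\end{theorem}

In particular, at finite cutoff, higher-order variations of the unitary transformation give no independent identities. We need the following lemma, proven in Appendix \ref{app:prime}. Let $\g$ act on $U=\H\oplus\H^*$ by $T(\phi,\bar\phi)=(T\phi,-\bar\phi T)$.

\begin{lemma}\label{lem:symbols}
The functions $\eta(Tu)$, $T\in\g$, generate a prime ideal of polynomials in $(u,\eta)\in U\times U^*$. Over a dense Zariski-open subset of $U$, their zero set is a vector bundle.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:operator}]
Sufficiency is the equation $W_TZ=0$. For necessity, consider the isomorphism $Q\mapsto\hat Q$ of Weyl algebras given by
\[
\delta/\delta J\mapsto\bar\phi,\qquad\delta/\delta\bJ\mapsto\phi,\qquad J\mapsto-\partial/\partial\bar\phi,\qquad\bJ\mapsto-\partial/\partial\phi .
\]
Then $QZ$ is the Laplace transform of $\hat Q\ee^{-\kappa-V}$. The map $Q\mapsto\tilde Q=\ee^\kappa\hat Q\ee^{-\kappa}$ is again an isomorphism, and it sends $W_T$ to $\tau_T$. So we know that $\tilde Q\ee^{-V}=0$ for all melonic interactions, and we must show that $\tilde Q$ lies in the left ideal generated by the $\tau_T$.

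Let $f\in\M$ be real. Taking $V=tf+s\tr\rho_1^\ell$ with $\ell$ large and letting $s\downarrow0$ gives $\tilde Q\ee^{-tf}=0$ for all real $t$. The leading power of $t$ shows that the principal symbol of $\tilde Q$ vanishes at $(\phi,\dif f(\phi))$.

On some non-empty open set of generic tensors, $\mathbf f$ has constant rank. Its fibers there are orbits, so the covectors $\dif f(\phi)$ fill the conormal space of $K\phi$. That open set is Zariski dense in $U$. Hence the symbol vanishes on the vector bundle of Lemma \ref{lem:symbols}, and so it lies in the ideal generated by the $\eta(Tu)$. These are the symbols of the $\tau_T$. Subtracting a suitable $\sum_i\tilde Q_i\tau_{T_i}$ therefore lowers the order of $\tilde Q$ and preserves the hypothesis. We conclude by induction on the order.
\end{proof}

\subsection{All relations among correlation functions}

A relation among finitely many correlation functions need not come from a differential equation for $Z$, and it need not be linear. For non-resonant $E$ we find all such relations. Define
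\[
\W_d=\sum_{T\in\lf}w_T\Pol_d+\sum_{T\in\mf}w_T\Pol_{d-2},\qquad
\Sy_d=\operatorname{span}\{g-g\circ\sigma:g\in\Pol_d,\ \sigma\in\Pi_E\}.
\]
Since $w_T=\tau_T$ for $T\in\lf$, both are subspaces of $\Pol_d$. The first collects the Ward identities with at most $d$ points.

\begin{theorem}[Completeness]\label{thm:complete}
Let $E$ be non-resonant and $d\geq0$.
\begin{enumerate}
\item[(i)] One has $\Nul_d=\W_d+\Sy_d$. Consequently, the correlation functions with at most $d$ points of every interaction lie in $\mathbb A(\W_d+\Sy_d)$, and those of the melonic interactions cover a non-empty open subset of this space.
\item[(ii)] If $\Pi_E\subset L$, in particular if $E$ is additive, then $\Sy_d\subset\W_d$ and the Ward identities alone are complete. If $\Pi_E\not\subset L$, some element of $\Sy_2$ lies in no $\W_d$.
\end{enumerate}
\end{theorem}

Thus a polynomial in the correlation functions that vanishes for all melonic interactions vanishes on the whole affine space. Every interaction-independent polynomial relation is a consequence of the listed ones.

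The proof rests on two lemmas, proven in Appendices \ref{app:prime} and \ref{app:minima}. Let $\pf\subset\Pol$ be the ideal generated by the $q_{[E,T]}$, $T\in\mf$. Its zeros in $\H$ are the points at which $\kappa$ is critical along the orbit.

\begin{lemma}\label{lem:prime}
For non-resonant $E$, the ideal $\pf$ is prime of codimension $\dim\mf$.
\end{lemma}

\begin{lemma}\label{lem:minima}
For non-resonant $E$, there is a set $\Omega\subset\H$ whose vanishing ideal in $\Pol$ is $\pf$, with the following property. For $\phi\in\Omega$, the set of minima of $\kappa|_{K\phi}$ is $S\phi$, and every $\rho_c(\phi)$ has simple spectrum.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
(i) Integration by parts on each orbit gives $\W_d\subset\Nul_d$, and invariance of $\kappa$ gives $\Sy_d\subset\Nul_d$. We prove the converse by induction, starting from $\Nul_{-1}=0$.

Let $g\in\Nul_d$. As $L$ is compact and connected, $g$ differs from its $L$-average by an element of $\sum_{T\in\lf}\tau_T\Pol_d$. Averaging also over $\Pi_E$ changes it by an element of $\Sy_d$. We may therefore assume that $g$ is $S$-invariant. By Lemmas \ref{lem:laplace} and \ref{lem:minima}, $g_d$ vanishes on $\Omega$. Hence
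\[
g_d=\sum_iq_{[E,T_i]}\,h_i,\qquad T_i\in\mf,
\]
with $h_i$ homogeneous of degree $d-2$. Then $g+\sum_iw_{T_i}h_i\in\Nul_{d-1}$, which completes the induction. The consequence follows from Proposition \ref{prop:open}.

(ii) If $\sigma\in L$, then $g-g\circ\sigma$ has zero $L$-average, so it lies in $\W_d$. Together with Example \ref{ex:monotone}, this gives the first claim.

Otherwise, some $\sigma\in\Pi_E$ maps a class $\gamma$ of a color $c$ to another class $\gamma'$. Then
\[
g=\sum_{m\in\gamma}q^c_{mm}-\sum_{m\in\gamma'}q^c_{mm}\in\Sy_2 .
\]
Take the tensor $\phi_0$ of Appendix \ref{app:minima}. By Step 1 there, the minima of $\kappa$ on $K\phi_0$ form finitely many $L$-orbits of permuted copies of $\phi_0$. Fix one of them. On it, $g$ is a constant of the form $\sum_{i\in A}\epsilon^{2i}-\sum_{i\in A'}\epsilon^{2i}$, with $A,A'$ disjoint and non-empty. This constant is non-zero, since $\epsilon<1/2$.

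Let $\chi\geq0$ be a smooth function on $K\phi_0$ that equals $1$ near this $L$-orbit and $0$ near the other minima. For $h\in\Pol$ put
\[
\Lambda_t(h)=\int_{K\phi_0}\chi(\psi)h(t\psi)\ee^{-t^2\kappa(\psi)}\dif\psi\Big/\int_{K\phi_0}\chi(\psi)\ee^{-t^2\kappa(\psi)}\dif\psi .
\]
In $\Lambda_t(w_Th)$, integration by parts moves $\tau_T$ onto $\chi$. Since $\tau_T\chi$ vanishes near all minima, $\Lambda_t(w_Th)\to0$ as $t\to\infty$. But $|\Lambda_t(g)|\to\infty$, so $g$ lies in no $\W_d$.
\end{proof}

\begin{corollary}
For non-resonant $E$, let $n_k=\dim\Pol_{2k}/\Nul_{2k}-\dim\Pol_{2k-1}/\Nul_{2k-1}$. This is the number of $2k$-point quantities that can be varied independently while all lower correlation functions stay fixed. For $0\leq z<1$,
\[
\sum_{k\geq0}n_kz^{2k}=\int_S\frac{\det_{\mf}(1-z^2\operatorname{Ad}\sigma)}{|\det_\H(1-z\sigma)|^2}\,\dif\sigma .
\]
\end{corollary}
\begin{proof}
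By the preceding proof, the degree-$d$ parts of elements of $\Nul_d$ are exactly the forms whose $S$-average lies in $\pf$. So the left side is the Hilbert series of $(\Pol/\pf)^S$, which has no odd part because $S$ contains the global phases. By Lemma \ref{lem:prime}, $\pf$ is generated by a regular sequence of quadrics that span a copy of $\mf$. Apply Molien's formula to the Koszul resolution.
\end{proof}

\begin{remark}\label{rem:hidden}
Quartic melonic interactions do not suffice in Theorem \ref{thm:complete}. Put $\{f,g\}=\partial_\phi f\cdot\partial_{\bar\phi}g-\partial_{\bar\phi}f\cdot\partial_\phi g$. For any invariant $f$, the derivation $\{f,\cdot\}$ is divergence-free, and $\{f,q_T\}=\tau_Tf=0$ for $T\in\g$. If $E$ is additive and $V=\lambda\sum_c\tr\rho_c^2$, it therefore annihilates the whole action. Hence $\langle\{f,g\}\rangle_V=0$ for all $g\in\Pol$.

These identities do not all follow from the WTI. On an open set, the differentials of invariants span a space of dimension at least $2N^D-\dim\g$. This exceeds $N^D$, because $\dim\g=DN^2-D+1$, so the space is not isotropic. Hence $h=\{f,g\}\neq0$ for some invariants $f,g$, and $I_h=hI_1\not\equiv0$.
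\end{remark}

\section{The closed Ward-Takahashi identity}\label{sec:closed}

\subsection{Derivation}
Let $E_x=F(e^1_{x_1},\dots,e^D_{x_D})$ with $F$ smooth. Every diagonal form can be written in this way. We regard $Z$ as a function of the numbers $e^c_m$, on the open set where $E>0$. Define
\[
\Theta^c_{mn}=\sum_p\frac{E_{pm}-E_{pn}}{e^c_m-e^c_n}\,\frac{\delta^2}{\delta J_{pm}\delta\bJ_{pn}},
\]
where the quotient is a divided difference of $F$, equal to $\partial_cF$ when $e^c_m=e^c_n$. If $F$ is the sum of its arguments, then $\Theta^c_{mn}Z$ is the left side of \eqref{eq:full}. We write $[O]$ for the integral $Z$ with $O\in\Pol$ inserted.

\begin{theorem}[Closed Ward-Takahashi identity]\label{thm:closed}
Let $V$ be any interaction.
\begin{enumerate}
\item[(i)] For every $F$ and all $c,m,n$,
\begin{equation}\label{eq:closed}
\Theta^c_{mn}Z=\begin{cases}
(e^c_m-e^c_n)^{-1}\Lop^c_{mn}Z&\text{if }e^c_m\neq e^c_n,\\
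\Lop^c_{mn}\,\partial Z/\partial e^c_m&\text{if }e^c_m=e^c_n\text{ and }m\neq n,\\
-\partial Z/\partial e^c_m&\text{if }m=n.
\end{cases}
\end{equation}
\item[(ii)] Let $E_x=\sum_ce^c_{x_c}$, with $e^c_1,\dots,e^c_N$ distinct for each $c$. For every polynomial $O$ in the entries of $\rho_1,\dots,\rho_D$ there is a differential operator $\mathcal D_O$ in $e,J,\bJ$ with $[O]=\mathcal D_OZ$. It is independent of $V$ and preserves the degree in the sources. Moreover, for every polynomial $v$ in $D$ variables,
\begin{equation}\label{eq:all}
[v(\rho_1,\dots,\rho_D)\phi]=v(\nabla_1,\dots,\nabla_D)\frac{\delta Z}{\delta\bJ},
\end{equation}
where $\rho_c$ acts on the $c$-th index, and $\nabla_c$ acts on $\H$-valued functionals $\Psi$ by
\[
(\nabla_c\Psi)_{pm}=-\frac{\partial\Psi_{pm}}{\partial e^c_m}+\sum_{n\neq m}\frac{\Psi_{pm}+\Lop^c_{nm}\Psi_{pn}}{e^c_n-e^c_m}.
\]
\end{enumerate}
\end{theorem}

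The second case of \eqref{eq:closed} already occurs for the Laplacian, at opposite non-zero momenta. There \eqref{eq:full} has a vanishing denominator and no $Y$-term.

\begin{proof}
(i) The equation $W_TZ=0$ reads $(e^c_m-e^c_n)\Theta^c_{mn}Z=\Lop^c_{mn}Z$, which is the first case. Differentiating it with respect to $e^c_m$ at $e^c_m=e^c_n$ gives the second. The third follows from $\partial\kappa/\partial e^c_m=\sum_p\partial_cF\,|\phi_{pm}|^2$. Gaussian decay justifies differentiating under the integral.

(ii) The same two computations, with $O$ inserted, give
\begin{equation}\label{eq:rec}
[q^c_{mm}O]=-\frac{\partial[O]}{\partial e^c_m},\qquad
[q^c_{mn}O]=\frac{\Lop^c_{mn}[O]+[\tau^c_{mn}O]}{e^c_m-e^c_n}\quad(m\neq n).
\end{equation}
Since $\tau_Tq_X=q_{[X,T]}$, the operator $\tau^c_{mn}$ does not raise the degree of $O$ as a polynomial in the $\rho_b$. So \eqref{eq:rec} constructs $\mathcal D_O$ by induction on that degree.

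Let $\Phi:\H\to\H$ be a $K$-equivariant polynomial map. Then $\tau^c_{nm}\Phi_{pn}=\Phi_{pm}$ and $(\rho_c\Phi)_{pm}=\sum_nq^c_{nm}\Phi_{pn}$, so \eqref{eq:rec} gives $[\rho_c\Phi]=\nabla_c[\Phi]$. The map $\rho_c\Phi$ is again equivariant. Iterating from $\Phi=\phi$ proves \eqref{eq:all}.
\end{proof}

\subsection{Necessity of additivity}
The weights in $\Theta^c_{mn}$ cannot be dropped. Suppose that, for all $c$ and $m\neq n$, the left side of \eqref{eq:full} equals an interaction-independent first-order operator in the sources, with smooth coefficients, applied to $Z$. Two more derivatives at $J=0$ then express the expectation of
\[
\Gamma=\sum_c\sum_{m\neq n}|q^c_{mn}|^2
\]
through the two-point function. Even this consequence forces additivity.

\begin{theorem}\label{thm:sharp}
For a diagonal kinetic form $E$, the following are equivalent:
\begin{enumerate}
\item[(a)] $E_x=\sum_ce^c_{x_c}$, with $e^c_1,\dots,e^c_N$ distinct for each $c$;
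\item[(b)] melonic interactions with the same two-point function have the same $\langle\Gamma\rangle_V$.
\end{enumerate}
\end{theorem}
\begin{proof}
Under (a), equation \eqref{eq:rec} at $J=0$ gives $\langle|q^c_{mn}|^2\rangle=\langle q^c_{nn}-q^c_{mm}\rangle/(e^c_m-e^c_n)$. This implies (b).

Assume (b). By Proposition \ref{prop:open}, on an open subset of $\mathbb A(\Nul_4)$ the affine function $\omega\mapsto\omega(\Gamma)$ depends only on $\omega|_{\Pol_2}$. Hence $\Gamma-h\in\Nul_4$ for some $h\in\Pol_2$. Since $\Gamma\geq0$, Lemma \ref{lem:laplace} shows that every orbit contains a minimum of $\kappa$ at which all the $\rho_c$ are diagonal.

Let $\pf^0$ and $\Omega^0$ belong to some auxiliary form that satisfies (a). Thus $\pf^0$ is the prime ideal generated by the $q^c_{mn}$ with $m\neq n$. For $\phi\in\Omega^0$, the $\rho_c$ are diagonal with simple spectrum. The minimum just found is therefore $k\phi$, with every $k_c$ a monomial matrix. Since $E$ is diagonal, $\sigma\phi$ is also a minimum for some tuple $\sigma$ of permutation matrices. In particular, $q_{[E,T]}(\sigma\phi)=0$ for all $T\in\g$.

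There are finitely many $\sigma$ and $\pf^0$ is prime, so a single $\sigma$ satisfies $q_{[E,T]}\circ\sigma\in\pf^0$ for all $T$. Permutations preserve $\pf^0$. Hence each $q_{[E,T]}$ is a linear combination of off-diagonal entries of the $\rho_b$. Comparing monomials, $\sum_p(E_{pm}-E_{pn})\bar\phi_{pm}\phi_{pn}$ is a multiple of $q^c_{mn}$. So $E_{pm}-E_{pn}$ does not depend on $p$, and $E$ is additive.

Finally, suppose that $e^c_m=e^c_n$ with $m\neq n$, and take $\phi\in\Omega^0$. The support of the measure $\nu$ of Lemma \ref{lem:laplace} is invariant under the group $\mathrm U(2)$ that mixes $m$ and $n$. On this support $\rho_c$ is diagonal with simple spectrum, which is a contradiction.
\end{proof}

\subsection{Schwinger-Dyson equations at finite $N$}

\begin{corollary}\label{cor:SDE}
Let $E$ be as in Theorem \ref{thm:closed}(ii), and let the interaction be $V=\sum_c\tr v_c(\rho_c)$, with polynomials $v_c$. Then
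\begin{equation}\label{eq:SDE}
\Big(E+\sum_cv_c'(\nabla_c)\Big)\frac{\delta Z}{\delta\bJ}=JZ .
\end{equation}
Its part of degree $2k-1$ in the sources involves only the parts of $Z$ of degrees $2k$ and $2k-2$.
\end{corollary}
\begin{proof}
Integrating the $\bar\phi$-derivative of the integrand of $Z$ gives $[E\phi+\sum_cv_c'(\rho_c)\phi]=JZ$. Apply \eqref{eq:all}, and note that $\nabla_c$ preserves the degree in the sources.
\end{proof}

\begin{example}
Take $V=\lambda\sum_c\tr\rho_c^2$ and $G(x)=\langle|\phi_x|^2\rangle_V$. Let $x^{c,n}$ be $x$ with $x_c$ replaced by $n$. The linear part of $\delta Z/\delta\bJ_x$ is $Z[0]\,G(x)J_x$. Moreover $\Lop^c_{nm}J_{pn}=-J_{pm}$ and $\partial\log Z[0]/\partial e^c_m=-\sum_pG(pm)$. So the linear part of \eqref{eq:SDE} is
\[
\Big(E_x+2\lambda\sum_c\sum_{y:\,y_c=x_c}G(y)\Big)G(x)
=1+2\lambda\sum_c\Big(\frac{\partial G(x)}{\partial e^c_{x_c}}+\sum_{n\neq x_c}\frac{G(x)-G(x^{c,n})}{e^c_{x_c}-e^c_n}\Big).
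\]
This is an exact equation for $G$ alone, as a function of $x$ and $e$, in every rank. The bracket on the right is a Dunkl operator \cite{Dunkl}. For $D=3$, the corresponding equation in \cite[Sec.~6.3]{PS} contains four different four-point functions.
\end{example}

\section{Conclusions}
For the kinetic forms of \cite{PS}, the Ward-Takahashi identities are the only interaction-independent equations among correlation functions. For a general non-resonant form, one must add exactly the permutation symmetries of $E$. For resonant or non-diagonal forms, Theorem \ref{thm:operator} gives all linear differential identities and Proposition \ref{prop:open} reduces all relations to $\Nul_d$, but we have not determined $\Nul_d$. The removal of the cutoff is not addressed here.

\appendix
\section{Two prime ideals}\label{app:prime}

The following criterion is standard; compare \cite[Sec.~2]{HS}.

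\begin{lemma}\label{lem:criterion}
Let $\mathfrak a\subset\End U$ be a linear space with $\dim\{X\in\mathfrak a:\rk X=s\}<s$ for all $s\geq1$. Then the functions $\eta(Xu)$, $X\in\mathfrak a$, generate a prime ideal of codimension $\dim\mathfrak a$ in $\C[U\times U^*]$. Over a dense Zariski-open subset of $U$, their zero set is a vector bundle.
\end{lemma}
\begin{proof}
Put $n=\dim U$ and $a=\dim\mathfrak a$. Let $U_j$ be the set of $u$ for which $X\mapsto Xu$ has a $j$-dimensional kernel. By hypothesis, $\{(X,u):X\neq0,\ Xu=0\}$ has dimension less than $n$. Hence $\dim U_j<n-j$ for $j\geq1$.

Over $U_j$, the zero set is a vector bundle of rank $n-a+j$. For $j\geq1$ this piece has dimension less than $2n-a$, whereas every component of the zero set has dimension at least $2n-a$. The zero set is therefore the closure of the bundle over $U_0$, and it is an irreducible complete intersection. Over $U_0$ the equations have independent differentials. A generically reduced complete intersection is reduced, so the ideal is prime.
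\end{proof}

In the next two proofs $M=N^{D-1}$. We write $X\in\g$ as $\sum_cX_c$, with $X_c$ acting on color $c$.

\begin{proof}[Proof of Lemma \ref{lem:symbols}]
The rank of $X$ on $\H\oplus\H^*$ is $2s$, where $s$ is its rank on $\H$. Put $r=\max_c\min_z\rk(X_c-z)$. The elements with $r=0$ form a line. Let $r\geq1$, attained at the color $c$. Triangularizing the other colors makes $X$ block triangular, with $M$ diagonal blocks of the form $X_c-z$. So $s\geq rM$. Also, $X$ is a scalar plus $D$ matrices of rank at most $r$. Such $X$ form a set of dimension at most
\[
1+Dr(2N-r)<2DNr\leq2rM\leq2s,
\]
because $N^{D-2}\geq D$. Lemma \ref{lem:criterion} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prime}]
For $X\in\mf$, non-resonance means that $[E,X]$ and $X$ have their non-zero entries in the same positions. By Lemma \ref{lem:criterion}, it suffices to show that $\Sigma_s=\{X\in\mf:\rk[E,X]=s\}$ has dimension less than $s$ for all $s\geq1$. This rank is unchanged if we rescale $X$ or conjugate the $X_c$ by diagonal matrices, and it cannot increase in a limit.

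Suppose $X_c\neq0$. Choose a non-zero diagonal $\{m-n=j\}$ of $X_c$ with $|j|$ maximal, and let $\ell$ be the number of its non-zero entries. Conjugate $X_c$ by $\mathrm{diag}(z^{\pm m})$, with the sign of $j$, divide $X$ by $z^{|j|}$, and let $z\to\infty$. Only this diagonal survives, so
\begin{equation}\label{eq:rank}
\rk[E,X]\geq\ell M .
\end{equation}
We may thus assume that $r=\lfloor s/M\rfloor$ satisfies $1\leq r\leq N$.

We now use a device from \cite{CMW}. On the allowed positions of each diagonal of each color, impose $r$ linear equations with a Vandermonde matrix. Every non-zero solution has more than $r$ non-zero entries on that diagonal. By \eqref{eq:rank}, the resulting subspace of $\mf$ meets the cone $\{\rk[E,X]\leq s\}$ only at $0$. Its codimension therefore bounds the dimension of this cone:
\begin{equation}\label{eq:dim}
\dim\Sigma_s\leq2D\sum_{j=1}^{N-1}\min(r,j)=Dr(2N-r-1).
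\end{equation}
For $D\geq4$ this is less than $rM\leq s$, since $N^{D-2}\geq2D$. For $D=3$ it is less than $rM$ whenever $(N-3)^2+3r>6$. Two cases remain, both with $D=3$.

\textit{The case $N=3$, $r=2$.} Here $\dim\mf\leq18\leq s$. The bound could fail only if $s=18$, every off-diagonal position is allowed, and $\Sigma_{18}$ is dense in $\mf$. But then a cyclic permutation matrix in one color makes $[E,X]$ invertible, so the generic rank is $27$.

\textit{The case $N\in\{3,4\}$, $r=1$.} If every $X\in\Sigma_s$ has some $X_c=0$, then \eqref{eq:dim} for two colors gives $\dim\Sigma_s\leq4N-4<N^2\leq s$. Otherwise take $X\in\Sigma_s$ with all $X_c\neq0$. In each color, choose real weights $\alpha_m$ such that the maximum of $\alpha_m-\alpha_n$ over the non-zero entries equals $1$ and is attained once. Conjugating by $\mathrm{diag}(z^{\alpha_m})$ and dividing by $z$ degenerates each $X_c$ to a non-zero multiple of one $T^c_{m_cn_c}$.

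The limit of $[E,X]$ splits into blocks of size $2^j$, where $j$ counts the colors with $x_c\in\{m_c,n_c\}$. By the argument for \eqref{eq:rank}, a block with $j\geq1$ has rank at least $2^{j-1}$. Hence
\[
s\geq\tfrac12\big(N^3-(N-2)^3\big)=3N^2-6N+4>6N-6\geq\dim\Sigma_s.\qedhere
\]
\end{proof}

\section{Minima of the kinetic term on an orbit}\label{app:minima}

We prove Lemma \ref{lem:minima}. Let $b_1,\dots,b_N$ be the standard basis of $\C^N$, and let $b_x$ be the corresponding basis of $\H$. Write $\mathbf i=(i,\dots,i)$, and put
\[
\phi_0=\sum_{i=1}^N\epsilon^ib_{\mathbf i},
\]
where $0<\epsilon<1/2$ is small. The letter $\sigma$ denotes $D$-tuples of permutation matrices.

\medskip\noindent\textit{Step 1: the minima of $k\mapsto\kappa(k\phi_0)$ on $L\backslash K$ are cosets $L\sigma$, and they are non-degenerate.}

Write $E=\sum_\beta E_\beta P_\beta$. Here $\beta$ runs over the $D$-tuples of classes, and $P_\beta=\bigotimes_cP_{\beta_c}$ is the coordinate projection. Non-resonance says that $E_\beta\neq E_{\beta'}$ when $\beta$ and $\beta'$ differ in exactly one place. Fix $k\in K$ and put $\psi_i=kb_{\mathbf i}$. Then $\pi_i(\beta)=\|P_\beta\psi_i\|^2$ is a product probability.

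Choose tuples $\beta^1,\dots,\beta^N$ recursively. At step $i$, call a class \textit{exhausted} if it has already been chosen as often as it has elements. Let $B_i$ be the set of tuples with no exhausted class, and let $A_i\subset B_i$ be the subset on which $E_\beta$ is least. Let $\beta^i$ maximize $\pi_i$ on $A_i$, and put $\delta_i=1-\pi_i(\beta^i)$. We need three estimates.

First, let $\eta=1-\pi_i(A_i)$. Sample $\beta$ from $\pi_i$ and resample one coordinate. If both samples lie in $A_i$, they coincide. So each marginal of $\pi_i$ has an atom of mass at least $1-2\eta$, and some tuple has mass at least $1-2D\eta$. If $\eta<1/(2D+1)$, this tuple lies in $A_i$. In all cases, $\delta_i\leq(2D+1)\eta$.

Second, let $\gamma$ be a class of color $c$ that is exhausted at step $i$. We have $\sum_j\|P_\gamma k_cb_j\|^2=|\gamma|$, and each of the $|\gamma|$ indices $j<i$ with $\beta^j_c=\gamma$ contributes at least $1-\delta_j$. So $\|P_\gamma k_cb_i\|^2$ is at most the sum of these $\delta_j$. Summing over $\gamma$ and $c$ gives $1-\pi_i(B_i)\leq D\sum_{j<i}\delta_j$.

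Third, for $j<i$ and every class $\gamma$ of color $c$, one has $|\langle k_cb_j,P_\gamma k_cb_i\rangle|\leq\delta_j^{1/2}$. This is clear for $\gamma\neq\beta^j_c$. For $\gamma=\beta^j_c$, orthogonality allows us to replace $P_\gamma$ by $P_\gamma-1$.

It follows that, with positive constants $c_1,C$ independent of $k$ and $\epsilon$,
\[
\langle\psi_i,E\psi_i\rangle\geq E_{\beta^i}+c_1\delta_i-C\sum_{j<i}\delta_j,\qquad|\langle\psi_j,E\psi_i\rangle|\leq C\delta_j\quad(j<i).
\]
Every class is chosen as often as it has elements. Hence there is a $\sigma$ with $\sigma b_{\mathbf i}$ in the range of $P_{\beta^i}$ for all $i$. Then
\[
\kappa(k\phi_0)-\kappa(\sigma\phi_0)\geq\sum_j\epsilon^{2j}(c_1-3NC\epsilon)\,\delta_j .
\]
Fix $\epsilon<c_1/(3NC)$. The sum $\sum_j\delta_j$ bounds the squared norm of the off-block part of each $k_c\sigma_c^{-1}$. So the right side is at least a positive multiple of $\operatorname{dist}(k,L\sigma)^2$, which proves Step 1.

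\medskip\noindent\textit{Step 2: persistent ties between these minima come from symmetries of $E$.}

Let $L\sigma$ be a minimum and put $E'=\sigma^{-1}E\sigma$. By the implicit function theorem, for $\phi$ in a small ball around $\phi_0$, the function $k\mapsto q_{E'}(k\phi)$ on $(\sigma^{-1}L\sigma)\backslash K$ has exactly one critical point near the base point. Its critical value $\mu_{E'}(\phi)$ is real analytic. We claim that the function $\mu_{E'}$ determines $E'$.

Call two indices \textit{adjacent} if they differ in exactly one place. The quadrics $q_{[E',T]}$ only couple adjacent indices, so a tensor with no two adjacent indices in its support is critical. Let $\phi_t=\sum_it_ib_{\mathbf i}$, with $t_i$ real and near $\epsilon^i$. Then $\mu_{E'}(\phi_t)=\sum_it_i^2E'_{\mathbf i}$, which determines the $E'_{\mathbf i}$. If $x$ is neither equal nor adjacent to any $\mathbf i$, then $\mu_{E'}(\phi_t+sb_x)$ determines $E'_x$ in the same way.

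It remains to treat the index $x$ obtained from $\mathbf i$ by changing the $c$-th entry to $n\neq i$. Let $y$ be obtained from $\mathbf n$ by changing the $c$-th entry to $i$. Put $a=E'_x-E'_{\mathbf i}$ and $a'=E'_y-E'_{\mathbf n}$. By non-resonance, these are both zero or both non-zero. For small real $s$, rotate $\phi_t+sb_x$ by an angle $\theta$ in the $(i,n)$-plane of color $c$. The value of $q_{E'}$ becomes
\[
\sum_jt_j^2E'_{\mathbf j}+s^2E'_{\mathbf i}+a(s\cos\theta+t_i\sin\theta)^2+a't_n^2\sin^2\theta .
\]
Since $D\geq3$, the only adjacent pairs in the support are $\{\mathbf i,x\}$ and $\{\mathbf n,y\}$. The tensor is real, so a critical point in $\theta$ is critical along the whole orbit.

If $a=a'=0$, the last two terms contribute nothing to $\mu_{E'}$. Otherwise $at_i^2+a't_n^2>0$ by non-degeneracy, and they contribute
\[
s^2\Big(\frac1a+\frac{t_i^2}{a't_n^2}\Big)^{-1}+O(s^4).
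\]
Varying $t_i$ determines $a$, and hence $E'_x$. This proves the claim.

\medskip\noindent\textit{Step 3: the set $\Omega$.}

For $\phi$ near $\phi_0$, all minima of $\kappa|_{K\phi}$ lie on the branches of Step 2. By analyticity, we can choose $\phi_1$ near $\phi_0$ at which distinct forms $E'$ have distinct values $\mu_{E'}(\phi_1)$. Two tuples $\sigma,\sigma'$ give the same $E'$ exactly when $\sigma'\sigma^{-1}\in\Pi_E$. So $k\mapsto\kappa(k\phi_1)$ has a unique minimum on $S\backslash K$, and it is non-degenerate.

Let $\psi\in K\phi_1$ be a minimizing tensor, and let $\Omega$ be a small neighborhood of $\psi$ in the zero set of $\pf$ in $\H$. A unique non-degenerate minimum persists under perturbation and remains the only critical point nearby. Hence the set of minima on $K\phi$ is $S\phi$ for every $\phi\in\Omega$. The eigenvalues of $\rho_c(\phi)$ are close to the $\epsilon^{2i}$, so they are simple.

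Finally, non-degeneracy says that the real functions $q_{[E,T]}$, with $T$ in a basis of the anti-Hermitian part of $\mf$, have independent differentials at $\psi$. So $\Omega$ is a real-analytic manifold whose complexification is an open piece of the variety of $\pf$. By Lemma \ref{lem:prime}, its vanishing ideal is $\pf$.\qed

\end{document}
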